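\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title{Prescribed Color Patterns in Powers of Hamilton Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the minimum degree that forces the $k$th power of a Hamilton cycle, with any prescribed color pattern, in a collection of $n$-vertex graphs. We prove that $n-(1-o(1))n/q_k$ suffices, where $k+1\le q_k\le k+1+\frac14\ln k$. The best earlier bound had $2k$ in place of $q_k$, and no value below $k+1$ is possible. The theorem holds uniformly for $k\le n/(\ln n)^{50}$, and for every orientation in a collection of digraphs. Hence, as $k\to\infty$ in this range, the classical, transversal and pattern thresholds are all $n-(1+o(1))n/k$. For a single graph, this gives an asymptotic form of Seymour's conjecture for powers of almost linear order.
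\end{abstract}

\maketitle

\section{Introduction}

Dirac~\cite{Dirac} proved that an $n$-vertex graph with $n\ge3$ and minimum degree at least $n/2$ is Hamiltonian. One of the best known extensions of this theorem concerns the \emph{$k$th power of a Hamilton cycle}. This is the graph $C_n^k$ on $\Z_n$ in which two vertices are adjacent when their cyclic distance is between $1$ and $k$. P\'osa, for $k=2$, and Seymour~\cite{Seymour}, in general, conjectured that every $n$-vertex graph $G$ with
\begin{equation}\label{eq:seymour}
\delta(G)\ge n-\frac n{k+1}
\end{equation}
contains $C_n^k$. The bound is best possible: $C_n^k$ has independence number $\lfloor n/(k+1)\rfloor$, so it does not embed in $K_n$ after the edges of a clique on $\lfloor n/(k+1)\rfloor+1$ vertices are deleted.

Koml\'os, S\'ark\"ozy and Szemer\'edi~\cite{KSS} proved the conjecture for fixed $k$ and large $n$. Their proof uses the regularity lemma, and much less is known when $k$ grows with $n$. General packing theorems~\cite{SS,KKY} apply in that range, but they lose a constant factor in $n-\delta(G)$. Since $C_n^k$ is $2k$-regular, even the Bollob\'as--Eldridge--Catlin conjecture would only give about $n/(2k+1)$ in place of $n/(k+1)$.

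\subsection{Transversal thresholds}

Let $\cG=(G_1,\dots,G_m)$ be a collection of graphs on a common vertex set $V$, and put $\delta(\cG):=\min_i\delta(G_i)$. A copy of a graph is \emph{transversal} if its edges can be taken from distinct members of $\cG$. Joos and Kim~\cite{JK} proved the transversal version of Dirac's theorem. Gupta, Hamann, M\"uyesser, Parczyk and Sgueglia~\cite{GHMPS} showed that, for fixed $k$, the bound~\eqref{eq:seymour} with an additional $o(n)$ term gives a transversal $C_n^k$ in any collection of $kn$ graphs.

\subsection{Pattern thresholds}

In the pattern problem, the color of each edge is specified beforehand. Given a graph $H$ with $|V|$ vertices and a \emph{pattern} $\chi:E(H)\to[m]$, a \emph{$\chi$-colored copy} of $H$ is a bijection $f:V(H)\to V$ with $f(x)f(y)\in E(G_{\chi(xy)})$ for all $xy\in E(H)$. The main question is whether this requirement raises the threshold.

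Asymptotically it does not for clique factors, by work of Montgomery, M\"uyesser and Pehova~\cite{MMP}, or for Hamilton cycles, by work of Bowtell, Morris, Pehova and Staden~\cite{BMPS}. Deng~\cite{Deng} recently reached the same conclusion for tight Hamilton cycles and for spanning trees of small polynomial degree, and found trees of maximum degree $\sqrt n+1$ for which the threshold does increase.

For powers of Hamilton cycles there is a wide gap. Heath, Hyde, Morrison and Ogden~\cite{HHMO} proved that, for fixed $k\ge2$, minimum degree $(1-\frac1{2k}+o(1))n$ forces every pattern of $C_n^k$. Their proof needs the value $2k$ at several points. Above this degree any $2k$ vertices have a common neighbor in prescribed colors, so a position can be filled after all its neighbors. Near~\eqref{eq:seymour}, this is guaranteed for only about $k$ vertices. Moreover, one cannot wind repeatedly around a blown-up clique, as one does in a single graph, because the required colors change along the cycle.

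\subsection{Main results}

We remove the factor of two. Define
\begin{equation}\label{eq:q}
\phi(t):=t+1+\frac1{4t},\qquad q_0:=\frac12,\qquad q_k:=\phi(q_{k-1}).
\end{equation}
Then $q_1=2$ and $q_k=k+1+\sum_{j=1}^{k-1}1/(4q_j)$, so
\[
k+1\le q_k\le k+1+\tfrac14\ln k\qquad(k\ge1).
\]

\begin{theorem}\label{thm:main}
For every $\eps>0$ there exists $n_0$ such that the following holds for all $n\ge n_0$ and $1\le k\le n/(\ln n)^{50}$. Let $\cG=(G_1,\dots,G_m)$ be a collection of graphs on a common $n$-vertex set with
\[
\delta(\cG)\ge n-(1-\eps)\frac n{q_k}.
\]
Then $\cG$ contains a $\chi$-colored copy of $C_n^k$ for every $\chi:E(C_n^k)\to[m]$.
\end{theorem}

For fixed $k\ge2$ we do not reach the value $k+1$, which we expect to be the truth. The remaining gap in the relative minimum degree is $O(k^{-2}\ln k)$, whereas it was of order $1/k$. It is already narrow for small $k$, as the following rounded values show.
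\[
\begin{array}{l|ccc}
 & k=2&k=3&k=4\\ \hline
\text{lower bound }1-1/(k+1)&0.667&0.750&0.800\\
\text{new upper bound }1-1/q_k&0.680&0.762&0.810\\
\text{earlier upper bound }1-1/(2k)&0.750&0.833&0.875
\end{array}
\]
When $k\to\infty$, Theorem~\ref{thm:main} is asymptotically sharp: in the stated range, the classical, transversal and pattern thresholds for $C_n^k$ all equal $n-(1+o(1))n/k$. As far as we know, this is new even for one graph.

\begin{corollary}\label{cor:seymour}
For every $\eps>0$ there exists $n_0$ such that, for all $n\ge n_0$ and $1\le k\le n/(\ln n)^{50}$, every $n$-vertex graph with minimum degree at least $n-(1-\eps)n/(k+1)$ contains $C_n^k$.
\end{corollary}

Indeed, Theorem~\ref{thm:main} with $\eps/2$ covers all $k\ge k_0(\eps)$, and~\cite{KSS} covers the finitely many smaller values.

Our proof allows the direction of each edge to be prescribed as well. Digraphs have no loops but may have pairs of opposite arcs. We write $\delta^0(\cG)$ for the least in- or out-degree in a collection $\cG$ of digraphs. Replacing each edge by two opposite arcs shows that Theorem~\ref{thm:main} is a special case of the next statement.

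\begin{theorem}\label{thm:directed}
For every $\eps>0$ there exists $n_0$ such that the following holds for all $n\ge n_0$ and $1\le k\le n/(\ln n)^{50}$. Let $\cG=(G_1,\dots,G_m)$ be a collection of digraphs on an $n$-vertex set $V$ with $\delta^0(\cG)\ge n-(1-\eps)n/q_k$. Then, for every orientation $H$ of $C_n^k$ and every $\chi:E(H)\to[m]$, there is a bijection $f:\Z_n\to V$ such that $f(x)f(y)$ is an arc of $G_{\chi(xy)}$ for every arc $xy$ of $H$.
\end{theorem}

It has been asked whether minimum semidegree $n-n/(k+1)$ forces the $k$th power of a directed Hamilton cycle in a digraph; see~\cite{DHLMPT,WWY}. Theorem~\ref{thm:directed} confirms this up to a factor $1+O((\ln k)/k)+o(1)$ in the term $n/(k+1)$.

\subsection{Organisation}

Section~\ref{sec:notation} fixes notation and lists the standard tools that we use. Section~\ref{sec:proof} derives Theorem~\ref{thm:directed} from four lemmas. These are proved in Sections~\ref{sec:connecting}--\ref{sec:cover}, with the main new argument in Section~\ref{sec:connecting}. Section~\ref{sec:remarks} discusses what remains open.

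\section{Notation and preliminaries}\label{sec:notation}

From now on we work in the setting of Theorem~\ref{thm:directed}, and assume that $\eps\le1/2$. The letter $\gamma$ denotes a constant in $(0,1/2]$. We always take $n$ large in terms of $\eps$ and $\gamma$ alone, and all asymptotic estimates are uniform in $k$. Put $q:=q_k$, so that $k+1\le q\le2k$, and
\[
\ell:=\lceil\ln n\rceil,\qquad w:=k\ell^2,\qquad s:=\ell^4,\qquad K:=k\ell^{18},\qquad M:=\lfloor n/\ell^{20}\rfloor.
\]
We also set
\[
(g,d):=\begin{cases}(1,2)&\text{if }k\le\ell,\\ (k,3)&\text{if }k>\ell.\end{cases}
\]
These choices give
\begin{equation}\label{eq:sizes}
k\le 2n/\ell^{50},\qquad K\le 3M/\ell^{12},\qquad w/q\ge\ell^2/2,\qquad w/g\le\ell^3.
\end{equation}

Elements of $\Z_n$ are called \emph{positions}, and two positions are \emph{close} if they are adjacent in $C_n^k$. An \emph{interval} is a set of consecutive positions. For each arc $xy$ of $H$, define
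\[
F_{xy}:=\{(u,v)\in V^2:uv\notin E(G_{\chi(xy)})\},\qquad F_{yx}:=\{(v,u):(u,v)\in F_{xy}\}.
\]
A map $f$ from a set of positions to $V$ is \emph{valid} if $(f(x),f(y))\notin F_{xy}$ for all close $x,y$ in its domain. Our aim is to find a valid bijection $\Z_n\to V$.

A valid map need not be injective, but it gives distinct images to close positions, since each $F_{xy}$ contains the diagonal. We often group positions into \emph{blocks}, each contained in an interval of size at most $k$. A valid map which sends different blocks into disjoint sets is then injective.

Write $F_{xy}(u):=\{v:(u,v)\in F_{xy}\}$, and let $\cB$ be the family of all these sets, so $|\cB|\le n^3$. A nonempty set $W\subseteq V$ is \emph{$\gamma$-good} if
\[
|B\cap W|\le(1-\gamma)|W|/q\qquad\text{for all }B\in\cB.
\]
By assumption $V$ is $\eps$-good. Hence every subset of size $(1-o(1))n$ is $\eps/2$-good.

We use the following forms of the Chernoff and Azuma--Hoeffding inequalities; see~\cite[Chapter~2]{JLR}.

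\begin{lemma}\label{lem:conc}
If $\xi$ is binomial or hypergeometric with mean at most $\mu$, then $\Pr(\xi\ge(1+\delta)\mu)\le e^{-\delta^2\mu/3}$ for $0<\delta\le1$. If $(\xi_i)_{i=0}^N$ is a martingale with $|\xi_i-\xi_{i-1}|\le c_i$, then $\Pr(\xi_N-\xi_0\ge t)\le\exp(-t^2/(2\sum_i c_i^2))$ for $t>0$.
\end{lemma}

\begin{proposition}\label{prop:subset}
If $R$ is $\gamma$-good and $|R|\ge w$, then a uniformly random $w$-subset of $R$ is $\gamma/2$-good with probability at least $1-n^{-11}$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:conc} with $\mu=(1-\gamma)w/q\ge\ell^2/4$ and $\delta=\gamma/2$, and take a union bound over $\cB$.
\end{proof}

Next is the local lemma for random bijections, due to Erd\H os and Spencer~\cite{ES}; see also~\cite{LS}.

\begin{lemma}\label{lem:lll}
Let $f$ be a uniformly random bijection between two $M$-sets. Consider a family of events $\{f(x)=u,\ f(y)=v\}$ with $x\ne y$ and $u\ne v$. Suppose that each event shares an argument or an image with at most $L$ others, and that $e(L+1)\le M(M-1)$. Then with positive probability none of the events occurs.
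\end{lemma}

Finally, let $P,Q$ be probability measures on a finite set, with the support of $P$ contained in that of $Q$. Their \emph{relative entropy} is $D(P\|Q):=\E_P\ln(P/Q)\ge0$. The chain rule says that the relative entropy of a pair is that of its first coordinate plus the $P$-average of the relative entropies of the conditional laws of its second coordinate. If $\psi\ge0$ is positive on the support of $P$, then Jensen's inequality gives
\begin{equation}\label{eq:gibbs}
\E_P\ln\psi\le D(P\|Q)+\ln\E_Q\psi.
\end{equation}
In particular, the support of $P$ has $Q$-measure at least $e^{-D(P\|Q)}$.

\section{Proof of the main results}\label{sec:proof}

\subsection{Main lemmas}

The first lemma joins two arbitrary valid ends, drawing the image of each new position from its own list.

\begin{lemma}[Connecting]\label{lem:connect}
Let $I$ be an interval with $w\le|I|\le n/2$, and let $U_x$, $x\in I$, be $\gamma$-good sets of size $w$. Every valid map $f$ on the $k$ positions before $I$ and the $k$ positions after $I$ has a valid extension to $I$ with $f(x)\in U_x$ for all $x\in I$.
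\end{lemma}

A subset $X$ of an interval $I$ is \emph{sparse in $I$} if its elements are pairwise at distance at least $s$ and it avoids the first $k$ and the last $k$ positions of $I$. The next lemma fills the rest of $I$ while keeping several options open at each position of $X$.

\begin{lemma}[Filling]\label{lem:fill}
Let $X$ be sparse in an interval $I$ with $|I|\le n/2$. For $x\in X$, let $C_x\subseteq V$ have size at most $d$. For $y\in I\setminus X$, let $U_y$ be a $\gamma$-good set of size $w$. Then there is a valid map $f$ on $I\setminus X$ such that $f(y)\in U_y$ for every $y$, and $f(y)\notin F_{xy}(u)$ whenever $x\in X$ is close to $y$ and $u\in C_x$.
\end{lemma}

The absorber contains many reservoirs, and can give up any subset of a specified size from each.

\begin{lemma}[Absorber]\label{lem:absorb}
Let $I$ be an interval with $n/\ell^6\le|I|\le2n/\ell^6$. Let $p\le n/(g\ell^{15})$ and $g_1,\dots,g_p\in[g]$. There are a set $A\subseteq V$ of size $|I|+\sum_i g_i$ and disjoint $\eps/2$-good $w$-sets $Z_1,\dots,Z_p\subseteq A$ with the following property. For all choices of $Z_i'\in\binom{Z_i}{g_i}$, there is a valid bijection $I\to A\setminus\bigcup_iZ_i'$. Moreover, these bijections all agree on the first $k$ and the last $k$ positions of $I$.
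\end{lemma}

\begin{lemma}[Almost path cover]\label{lem:cover}
Let $I_1,\dots,I_T$ be intervals of size $K$, and let $R$ be a $\gamma$-good set of size $TK+M$. There are valid injections $I_t\to R$, $t\in[T]$, with disjoint images, such that the $M$ uncovered vertices of $R$ form a $\gamma/2$-good set.
\end{lemma}

\subsection{Proof outline}

We use the absorption scheme of~\cite{BMPS,HHMO,Deng}. As in~\cite{Deng}, which builds on the weighted walks of Glock, Gould, Joos, K\"uhn and Osthus~\cite{GGJKO}, both the cover and the connections come from a random walk in which each position has a uniform image. For tight cycles, that walk preserves the uniform distribution on tuples. Here the state of the walk must be a valid $k$-tuple, and the set of such tuples changes at each step, so we first have to find suitable distributions.

We construct them from short intervals to long ones. Given the interior of an interval, we couple its two end positions so that they avoid the one remaining constraint. Each coupling costs slightly more than one unit of the parameter $q$, which explains~\eqref{eq:q}. We then prove that relative entropy along the walk decays on a time scale of $O(k)$ steps. This gives connections of size only $k\ell^2$, and allows $k$ to be almost linear.

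Each block of positions used for the final connections receives its own reservoir. The absorber replaces the vertices taken from a reservoir by shifting other vertices along disjoint paths in a small network.

\subsection{Proof of Theorem~\ref{thm:directed}}

Partition $\Z_n$ into intervals $I,J,I_1,\dots,I_T$ and $T+2$ further intervals, called \emph{gaps}, which separate them. Each gap has size $w$, each $I_t$ has size $K$, and $|J|=Ms+2k$. Take $T$ as large as possible subject to $|I|\ge n/\ell^6$. Then $|I|\le n/\ell^6+K+w\le2n/\ell^6$.

Fix a set $X$ of size $M$ that is sparse in $J$, and let $S$ be the union of $J\setminus X$ and the gaps. Cut $J$ and each gap into intervals of size $g$, allowing one shorter interval in $J$. Their nonempty intersections with $S$ are blocks $S_1,\dots,S_p$. As $T\le n/K$, we have
\[
|J|+(T+2)w\le4n/\ell^{16},
\]
and so $p\le n/(g\ell^{15})$. Apply Lemma~\ref{lem:absorb} to $I$ with $g_i=|S_i|$, obtaining $A,Z_1,\dots,Z_p$. This also defines $f$ on the first and last $k$ positions of $I$.

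The set $V\setminus A$ has size $n-|I|-|S|=TK+M$, and it is $\eps/2$-good because $|A|=o(n)$. By Lemma~\ref{lem:cover} we can define $f$ on $I_1,\dots,I_T$, covering all of $V\setminus A$ except for an $\eps/4$-good set $R$ of size $M$.

We next map $X$ onto $R$. For a random bijection $f:X\to R$, consider the events $\{f(x)=u,f(y)=v\}$ with $x,y$ close, $u\ne v$ and $(u,v)\in F_{xy}$. Each position of $X$ is close to at most $2k/s$ others. Since $R$ is good, each position and each vertex occurs in at most
\[
M\cdot\frac{2k}s\cdot\frac Mq\le\frac{2M^2}s
\]
events. Lemma~\ref{lem:lll}, with $L=8M^2/s$, gives a valid bijection $X\to R$. We add it to $f$.

Give each position of $S_i$ the list $Z_i$. Lemma~\ref{lem:fill}, with $C_x=\{f(x)\}$, extends $f$ validly to $J$. Then Lemma~\ref{lem:connect} fills each gap. The positions of $S_i$ are pairwise close, so $Z_i':=f(S_i)$ has exactly $g_i$ elements. We can therefore complete $f$ by a valid bijection $I\to A\setminus\bigcup_iZ_i'$ with the ends already fixed.

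The resulting map $f:\Z_n\to V$ is a bijection. Two close positions lie either in one of $I,J,I_1,\dots,I_T$, or in a gap enlarged by $k$ positions on each side. Hence $f$ is valid. \qed

\section{Connecting}\label{sec:connecting}

In this section we construct the random walk and prove Lemma~\ref{lem:connect}. Building a joint law from nested conditional couplings is known in statistics as a vine construction~\cite{BC}. Our use of it was guided by a theorem of Cambie and Cames van Batenburg~\cite{CC} on graphs of pathwidth $k$. That theorem gives a valid random map with uniform marginals when all lists have size $k+1$ and all forbidden relations are matchings.

\subsection{Balanced extensions}

The case $\eta=0$ of the following lemma is a weighted form of Csaba's theorem on regular subgraphs of dense bipartite graphs~\cite{Csaba}. Csaba and Mydlarz~\cite{CM} iterated that theorem to find multipartite clique factors, with a logarithmic loss like ours. A \emph{coupling} of $\mu$ and $\nu$ is a probability measure with marginals $\mu$ and $\nu$.

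\begin{lemma}\label{lem:coupling}
Let $t\ge1/2$ and $0\le\eta<1$. Let $\mu,\nu$ be probability measures with finite supports $U,W$. Suppose that every row of $F\subseteq U\times W$ has $\nu$-measure at most $(1-\eta)/\phi(t)$, and every column has $\mu$-measure at most $(1-\eta)/\phi(t)$. Then there is a coupling $\pi(u,v)=h(u,v)\mu(u)\nu(v)$ such that $h=0$ on $F$ and
\[
\eta\le h\le\frac{\phi(t)}{(1-\eta)^2\,t}\qquad\text{outside }F.
\]
\end{lemma}

\begin{proof}
Put $c=\phi(t)/t$, and suppose first that $\eta=0$. Form a network with capacity $\mu(u)$ from the source to $u$, capacity $\nu(v)$ from $v$ to the sink, and capacity $c\mu(u)\nu(v)$ from $u$ to $v$ whenever $(u,v)\notin F$. It suffices to show that every cut has capacity at least $1$.

Let $a$ be the measure of the part of $U$ on the source side, and $b$ that of the part of $W$ on the sink side. By symmetry assume $a\le b$. The capacity is at least $2-a-b+ca(b-1/\phi(t))$, so we need
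\[
\phi(t)ab-a-t(a+b-1)\ge0.
\]
The left side is linear in $b\in[a,1]$. Since $\phi(t)=(2t+1)^2/(4t)$, it equals $((2t+1)a-2t)^2/(4t)$ at $b=a$ and $a/(4t)$ at $b=1$. Both values are nonnegative.

For general $\eta$, let $\pi_0$ be the restriction of $\eta\,\mu\otimes\nu$ to the complement of $F$. Subtracting its marginals from $\mu$ and $\nu$ leaves measures $\mu'\le\mu$ and $\nu'\le\nu$ with the same total mass $\sigma\ge1-\eta$. The first case applies to $\mu'/\sigma$ and $\nu'/\sigma$, giving a coupling $\pi_1$. Then $\pi=\pi_0+\sigma\pi_1$ has the required marginals, and $h\le\eta+c/\sigma\le c/(1-\eta)^2$.
\end{proof}

For the rest of the section, put
\[
\eta:=\frac{\gamma}{4k},\qquad t_k:=\frac{1+\gamma k}2,\qquad t_{j-1}:=\phi(t_j)\quad(j\in[k]).
\]
Since $0\le\phi'\le1$ on $[1/2,\infty)$, we have $t_0\le q+\gamma k/2\le(1+\gamma/2)q$. Thus
\begin{equation}\label{eq:budget}
(1-\gamma)t_0/q\le1-\gamma/2\le(1-\eta)^{2k}.
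\end{equation}

Let $I$ be an interval with $k\le|I|\le n-k$, identified with a set of consecutive integers. Two distinct positions of $I$ are close exactly when they differ by at most $k$. Suppose that each $x\in I$ has a $\gamma$-good list $U_x$.

\begin{lemma}\label{lem:measures}
There are probability measures $Q_{[a,b]}$ on $\prod_{x=a}^bU_x$, for all $[a,b]\subseteq I$ with $0\le j:=b-a\le k$, with the following properties.
\begin{enumerate}[(i)]
\item $Q_{[a,a]}$ is uniform. For $j\ge1$, both $Q_{[a,b-1]}$ and $Q_{[a+1,b]}$ are marginals of $Q_{[a,b]}$.
\item The support of $Q_{[a,b]}$ is the set of all valid elements of $\prod_{x=a}^bU_x$.
\item For $x\in\{a,b\}$, every nonzero conditional probability of a value at $x$, given all other coordinates, lies between $\eta^j/n$ and $(1-\eta)^{-2j}t_0/(t_j|U_x|)$.
\item For $j\ge1$, the joint law of the two end coordinates, given the interior ones, is a coupling supplied by Lemma~\ref{lem:coupling} with parameters $t_j$ and $\eta$.
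\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $j$. The uniform measures deal with $j=0$, so let $j\ge1$. Fix $z$ in the support of $Q_{[a+1,b-1]}$; for $j=1$ this is the empty tuple, with mass $1$. Let $\mu_z$ be the conditional law at $a$ given $z$ under $Q_{[a,b-1]}$, and let $\nu_z$ be the conditional law at $b$ given $z$ under $Q_{[a+1,b]}$. By goodness, (iii) and~\eqref{eq:budget}, each row and column of $F_{ab}$ has measure at most
\[
\frac{1-\gamma}q\cdot\frac{t_0}{(1-\eta)^{2j-2}\,t_{j-1}}\le\frac{1-\eta}{\phi(t_j)}.
\]
Apply Lemma~\ref{lem:coupling} to $F_{ab}$, restricted to the supports of $\mu_z$ and $\nu_z$, to obtain $h_z$. Define
\[
Q_{[a,b]}(u,z,v):=Q_{[a+1,b-1]}(z)\,\mu_z(u)\,\nu_z(v)\,h_z(u,v).
\]
This gives (i) and (iv). The tuple $(u,z,v)$ is valid if and only if $(u,z)$ and $(z,v)$ are valid and $(u,v)\notin F_{ab}$, which gives (ii). The conditional probabilities in (iii) are $\mu_z(u)h_z(u,v)$ and $\nu_z(v)h_z(u,v)$. Their bounds follow by induction, as the nonzero values of $h_z$ lie between $\eta$ and $(1-\eta)^{-2}t_{j-1}/t_j$.
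\end{proof}

A \emph{window} is a subinterval of $I$ of size $k$. Given a valid tuple on the window $[a,a+k-1]$, the \emph{balanced walk} samples the value at $a+k$ from its conditional law under $Q_{[a,a+k]}$, and moves to the next window. It always produces a valid map. By (i), if the first window has the law given by Lemma~\ref{lem:measures}, then so does every later one. We record the consequence needed for the almost cover.

\begin{corollary}\label{cor:uniform}
There is a random valid map $f$ on $I$ such that $f(x)$ is uniform on $U_x$ for every $x\in I$.
\end{corollary}

Lemma~\ref{lem:measures} is symmetric under reversing $I$, so the same measures also define a walk from right to left.

\subsection{Decay of relative entropy}

We need to bound the relative entropies of two marginals in terms of that of the pair. The next lemma is in the spirit of Cesi's quasi-factorization of entropy~\cite{Cesi}, but allows the density to vanish.

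\begin{lemma}\label{lem:entropy}
There are $c=c(\gamma)>0$ and $\lambda=\lambda(\gamma,k)\in(0,1)$ with $(1-\lambda)^k\ge c$ such that the following holds. Let $\pi$ be a coupling of $\mu$ and $\nu$ supplied by Lemma~\ref{lem:coupling} with parameters $t\ge t_k$ and $\eta$. If $P$ is a probability measure on the support of $\pi$, with marginals $P_1,P_2$, then
\[
D(P_1\|\mu)+D(P_2\|\nu)\le(1+\lambda)D(P\|\pi).
\]
\end{lemma}

\begin{proof}
Since $\phi(t)/t=(1+1/(2t))^2$, the density $h$ of $\pi$ is at most $1+\kappa$, where
\[
1+\kappa:=(1-\eta)^{-2}\Bigl(1+\frac1{1+\gamma k}\Bigr)^2.
\]
Note that $\kappa=O(1/(\gamma k))$. Write $D=D(P\|\pi)$ and $\Sigma=D(P_1\|\mu)+D(P_2\|\nu)$. Define the functions $a=\sqrt{P_1/\mu}$ and $b=\sqrt{P_2/\nu}$, and put
\[
\Lambda:=\E_\mu(a-1)^2+\E_\nu(b-1)^2.
\]
We have $\E_\mu a^2=\E_\nu b^2=1$ and $\Sigma=\E_P\ln(a^2b^2)$.

First apply~\eqref{eq:gibbs} with $\psi=a^2b^2$, together with $\ln x\le x-1$. This gives
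\[
\Sigma-D\le\E_\pi\bigl[(a^2-1)(b^2-1)\bigr]=\int(a^2-1)(1-b^2)\,d\pi',
\]
where $\pi':=(1+\kappa)\mu\otimes\nu-\pi$ is a nonnegative measure with marginals $\kappa\mu$ and $\kappa\nu$. The last integrand is at most $3(a-1)^2+3(b-1)^2$. Indeed, where it is positive we may assume by symmetry that $a=1+x$ and $b=1-y$, with $x\ge0$ and $0\le y\le1$, and then $(2x+x^2)(2y-y^2)\le4xy+x^2\le3x^2+3y^2$. Therefore
\begin{equation}\label{eq:first}
D\ge\Sigma-3\kappa\Lambda.
\end{equation}

Next, \eqref{eq:gibbs} with $\psi=ab$ gives $D\ge\Sigma/2+\frac12\E_\pi(a-b)^2$. As $\phi(t)\ge2$, for any $u,u'$ the set of $v$ with $h(u,v),h(u',v)\ge\eta$ has $\nu$-measure at least $\eta$. Multiply the inequality
\[
(a(u)-a(u'))^2\le2(a(u)-b(v))^2+2(a(u')-b(v))^2
\]
by $\eta\nu(v)$, sum over this set, and average over independent $u,u'$ with law $\mu$. We obtain $2\eta^2\Var_\mu a\le4\E_\pi(a-b)^2$. Also
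\[
\E_\mu(a-1)^2=2(1-\E_\mu a)\le2\bigl(1-(\E_\mu a)^2\bigr)=2\Var_\mu a.
\]
The same estimates hold for $b$, so $\E_\pi(a-b)^2\ge\eta^2\Lambda/8$ and
\begin{equation}\label{eq:second}
D\ge\Sigma/2+\eta^2\Lambda/16.
\end{equation}

Finally, \eqref{eq:gibbs} for $P_1,\mu$ and $\psi=a$ gives $D(P_1\|\mu)\ge2(1-\E_\mu a)$, and similarly for $P_2$. Hence $\Lambda\le\Sigma$. We may either insert this in~\eqref{eq:first}, or eliminate $\Lambda$ between~\eqref{eq:first} and~\eqref{eq:second}. It follows that $D\ge\theta\Sigma$, where
\[
\theta:=\max\Bigl\{1-3\kappa,\ \frac12+\frac{\eta^2}{2(48\kappa+\eta^2)}\Bigr\}\in\Bigl(\frac12,1\Bigr).
\]
Take $\lambda=1/\theta-1$. For fixed $\gamma$ we have $\lambda<1$ for every $k$, and $\lambda=O(1/k)$ as $k\to\infty$. Thus $(1-\lambda)^k$ is bounded away from zero.
\end{proof}

A step of the walk discards only the oldest coordinate, so the relative entropy of the window need not fall at each step. We instead follow a weighted sum of the relative entropies of its terminal segments.

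\begin{lemma}\label{lem:decay}
Start the balanced walk from any distribution on valid tuples from the lists of a window. Let $\Delta_N$ be the relative entropy of its state after $N$ steps, with respect to the measure of Lemma~\ref{lem:measures} on the window reached. With $c$ as in Lemma~\ref{lem:entropy},
\[
\Delta_N\le kc^{-3}\exp\Bigl(-\frac{c^4N}{2k}\Bigr)\Delta_0.
\]
\end{lemma}

\begin{proof}
Consider one step, from the window $[a,a+k-1]$. Let $Y_i$ be the value at position $a+k-i$. Thus the old state is $(Y_1,\dots,Y_k)$ and the new state is $(Y_0,\dots,Y_{k-1})$. Write $\Delta[i,j]$ for the relative entropy of the law of $(Y_i,\dots,Y_j)$ with respect to the corresponding marginal of $Q_{[a,a+k]}$, with $\Delta[1,0]=0$. Put
\[
D_j:=\Delta[1,j]-\Delta[1,j-1]\quad(1\le j\le k),\qquad
E_j:=\Delta[0,j]-\Delta[1,j]\quad(0\le j\le k).
\]
By the chain rule these numbers are nonnegative. Moreover $E_k=0$, by the rule for sampling $Y_0$.

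Condition on $Y_1,\dots,Y_{j-1}$ and apply Lemma~\ref{lem:entropy} to $(Y_j,Y_0)$, as Lemma~\ref{lem:measures}(iv) permits. On averaging, the two marginals contribute $D_j$ and $E_{j-1}$, and the pair contributes $D_j+E_j$. Hence
\begin{equation}\label{eq:recursion}
E_{j-1}\le\lambda D_j+(1+\lambda)E_j\qquad(j\in[k]).
\end{equation}
Let $\beta:=(1+\lambda)/(1-\lambda)^2$, so that $1\le\beta^k\le(1-\lambda)^{-3k}\le c^{-3}$. Set
\[
D^*:=\sum_{j=1}^k\beta^jD_j,\qquad E^*:=\sum_{j=1}^k\beta^jE_{j-1}.
\]
Summing~\eqref{eq:recursion} with weights $\beta^j$, and using $E_k=0$, gives $E^*\le\lambda D^*+(1-\lambda)^2E^*$. That is, $E^*\le D^*/(2-\lambda)$.

The potential of the old state is $\Phi:=\sum_{j=1}^k\beta^j\Delta[1,j]$. It satisfies
\begin{equation}\label{eq:compare}
\Delta[1,k]\le\Phi\le kc^{-3}\Delta[1,k].
\end{equation}
The same formula for the new state gives $\Phi^+=\sum_{j=1}^k\beta^j\Delta[0,j-1]$. Since $\Delta[1,j]-\Delta[0,j-1]=D_j-E_{j-1}$, we conclude that
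\[
\Phi-\Phi^+=D^*-E^*\ge\frac{1-\lambda}2D^*\ge\frac c2\Delta[1,k]\ge\frac{c^4}{2k}\Phi.
\]
Iterating this inequality and applying~\eqref{eq:compare} at both ends proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:connect}]
Let $U$ be one of the given lists. For each of the $2k$ positions $x$ where $f$ is prescribed, put $U_x:=U\cup\{f(x)\}$. Since $w/q\ge\ell^2/2$, all lists are $\gamma/2$-good. Apply the results above, with $\gamma/2$ in place of $\gamma$, to $I$ enlarged by these $2k$ positions.

Choose a window $W$ at least $k\ell^2/2$ steps from both the first and the last window. Run the balanced walk forward from the prescribed first tuple to $W$, and backward from the prescribed last tuple to $W$. By Lemma~\ref{lem:measures}(ii) and (iii), each starting tuple has mass at least $(\eta^k/n)^k$. Thus both walks have $\Delta_0\le k\ln(n/\eta^k)\le n^3$. By Lemma~\ref{lem:decay}, both laws on $W$ have relative entropy $o(1)$ with respect to $Q_W$.

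Their supports therefore have $Q_W$-measure greater than $1/2$, and so contain a common tuple. Join a forward and a backward trajectory at this tuple. No position before $W$ is close to a position after $W$, so the resulting map is valid.
\end{proof}

\section{Absorption}\label{sec:absorption}

In this section we prove Lemmas~\ref{lem:fill} and~\ref{lem:absorb}.

\begin{proof}[Proof of Lemma~\ref{lem:fill}]
Since $q\ge k+1$, a $\gamma$-good list cannot be covered by at most $(1+\gamma)(k+1)$ members of $\cB$. Suppose first that $k>\ell$, and fill $I\setminus X$ from left to right. At each position we must avoid at most $k$ members of $\cB$ coming from earlier images, and at most $3(2k/s+1)\le\gamma k$ coming from the sets $C_x$. So there is always a choice.

Now suppose that $k\le\ell$, so $|C_x|\le2$. For each $x\in X$, fill the positions
\[
x+1,\dots,x+k,\quad x-1,\dots,x-k
\]
in this order. Each is close to at most $k-1$ positions already filled, and to no element of $X$ except $x$. It must therefore avoid at most $k+1$ members of $\cB$. Between consecutive elements of $X$ there remains an interval of size at least $s-2k-1\ge w$, which we fill by Lemma~\ref{lem:connect}. Finally, extend greedily to the two ends of $I$.
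\end{proof}

Positions with several possible images also occur in the absorbers of~\cite{BMPS,HHMO}, where they are organized by Montgomery's template~\cite{Montgomery}. We organize them by a standard compaction network; see~\cite{HMMP} for a related use of sorting networks in embedding problems.

\begin{lemma}\label{lem:network}
For each $g'\in[g]$ there is a digraph with at most $2w\ell$ nodes, all in- and out-degrees at most $d-1$, and designated sets of $w$ inputs and $g'$ outputs, such that any $g'$ inputs can be joined to the outputs by $g'$ disjoint directed paths.
\end{lemma}

\begin{proof}
If $k\le\ell$, then $g'=1$. Take a directed path on $w$ nodes, all of which are inputs, with the last node as output.

Otherwise let $r=\lceil\log_2w\rceil$. Take nodes $(i,t)$ for $0\le i<w$ and $0\le t\le r$, with arcs from $(i,t)$ to $(i,t+1)$ and $(i-2^t,t+1)$ whenever these nodes exist. The inputs are the nodes $(i,0)$, and the outputs are the nodes $(j,r)$ with $j<g'$. Given inputs with first coordinates $i_0<\dots<i_{g'-1}$, let the $j$th path have nodes
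\[
\bigl(j+2^t\lfloor(i_j-j)/2^t\rfloor,\ t\bigr),\qquad 0\le t\le r.
\]
It runs from $(i_j,0)$ to $(j,r)$. Since $i_j-j$ is nondecreasing in $j$, the first coordinates at each level are strictly increasing in $j$. Hence the paths are disjoint.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:absorb}]
Let $\Gamma$ be the disjoint union of the networks given by Lemma~\ref{lem:network} for $g_1,\dots,g_p$. By~\eqref{eq:sizes} it has at most $2w\ell p\le2n/\ell^{11}$ nodes. Since $2ns/\ell^{11}+2k\le|I|$, we can assign distinct positions $x(a)$ to the non-output nodes $a$ so that they form a set $X$ that is sparse in $I$. For such a node $a$, let $C(a)$ consist of $a$ and its out-neighbors. Then $|C(a)|\le d$, and each node lies in at most three of these sets.

We choose an injection $\varphi:V(\Gamma)\to V$ such that
\begin{equation}\label{eq:compatible}
(\varphi(b),\varphi(b'))\notin F_{x(a)x(a')}
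\end{equation}
whenever $x(a),x(a')$ are close and $b\in C(a)$, $b'\in C(a')$ are distinct. Process the nodes in any order, choosing each image uniformly among the unused vertices that satisfy~\eqref{eq:compatible} with all earlier nodes. A node must avoid at most $3\cdot(2k/s)\cdot3$ members of $\cB$, each of size at most $n/k$, as well as $o(n)$ used vertices. Thus it has $(1-o(1))n$ choices. Whatever the earlier choices, its image lies in a given $B\in\cB$ with probability at most $(1-3\eps/4)/q$.

Let $Z_i$ be the image of the inputs of the $i$th network. Then $|B\cap Z_i|$ is stochastically dominated by a binomial variable with mean $(1-3\eps/4)w/q$. By Lemma~\ref{lem:conc} and a union bound, we may fix $\varphi$ so that every $Z_i$ is $\eps/2$-good.

Cut $I$ into $\lceil|I|/g\rceil$ intervals of size at most $g$. We have $w\lceil|I|/g\rceil=o(n)$, so Proposition~\ref{prop:subset} provides disjoint $\eps/4$-good $w$-subsets of $V\setminus\varphi(V(\Gamma))$, one for each of these blocks. Use them as lists in Lemma~\ref{lem:fill}, with $C_{x(a)}=\varphi(C(a))$. We obtain a valid injection $f$ on $I\setminus X$. Put
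\[
A:=\varphi(V(\Gamma))\cup f(I\setminus X).
\]
As $\Gamma$ has $\sum_i g_i$ outputs, $|A|=|I|+\sum_i g_i$.

Now let the sets $Z_i'$ be given. Join the corresponding inputs to all the outputs by disjoint directed paths in $\Gamma$. For a non-output node $a$, let $\tau(a)$ be its successor if it lies on one of the paths, and let $\tau(a)=a$ otherwise. Then $\tau(a)\in C(a)$, and $\tau$ is a bijection from the non-output nodes to the nodes other than the selected inputs. Set $f(x(a)):=\varphi(\tau(a))$. This gives a bijection $I\to A\setminus\bigcup_iZ_i'$. It is valid by~\eqref{eq:compatible} and the conclusion of Lemma~\ref{lem:fill}, and only its values on $X$ depend on the sets $Z_i'$.
\end{proof}

\section{Almost path cover}\label{sec:cover}

We use a random greedy process, analysed as in~\cite{Deng}. When $k$ is large, the sets in $\cB$ may be much smaller than the intervals being embedded. To limit the effect of one step on these sets, we sample each interval from small random lists.

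\begin{proof}[Proof of Lemma~\ref{lem:cover}]
Let $R_t$ be the set of vertices of $R$ left after embedding $I_1,\dots,I_t$, so that $|R_t|=M+(T-t)K$. We stop if $R_t$ is not $\gamma/2$-good.

If we have not stopped and $t<T$, put $L=K/k$ and choose disjoint $w$-subsets $W_1,\dots,W_L$ of $R_t$ uniformly at random. There is room, as $Lw=K\ell^2\le M$. Condition on all of them being $\gamma/4$-good, which has probability at least $1-n^{-10}$ by Proposition~\ref{prop:subset}. Cut $I_{t+1}$ into $L$ blocks of $k$ consecutive positions, and give the list $W_j$ to the positions of the $j$th block. Sample a map on $I_{t+1}$ from Corollary~\ref{cor:uniform}. It is valid and injective.

Fix $B\in\cB$. Let $y_t=|B\cap R_t|/|R_t|$, and let $\xi_t$ be the number of vertices of $B$ used in this step. Then
\[
y_{t+1}-y_t=\frac{Ky_t-\xi_t}{|R_{t+1}|}.
\]
Given the lists, the mean of $\xi_t$ is $(k/w)\sum_j|B\cap W_j|$. This expression lies in $[0,K]$, and its mean before conditioning on goodness is $Ky_t$. So, given the past, the mean of $y_{t+1}-y_t$ is at most $n^{-9}$ in absolute value. Goodness also gives $0\le\xi_t\le Lw/q$ and $0\le Ky_t\le K/q$. Hence
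\[
|y_{t+1}-y_t|\le c_t:=\frac{K\ell^2}{q|R_{t+1}|}.
\]
By~\eqref{eq:sizes},
\[
\sum_{t<T}c_t^2\le\frac{K^2\ell^4}{q^2}\sum_{j\ge0}\frac1{(M+jK)^2}\le\frac{2K\ell^4}{q^2M}\le\frac1{q^2\ell^2}.
\]

Keep $y_t$ constant after the process stops. Subtracting the conditional means of its increments gives a martingale with increments bounded by $2c_t$. If $B$ witnesses that some $R_t$ is not $\gamma/2$-good, then $y_t-y_0>\gamma/(2q)$, so this martingale increases by at least $\gamma/(4q)$. By Lemma~\ref{lem:conc}, this has probability at most $\exp(-\gamma^2\ell^2/128)$. A union bound over $\cB$ shows that with probability $1-o(1)$ all $T$ steps are completed and $R_T$ is $\gamma/2$-good.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

We have shown that, for high powers of Hamilton cycles, prescribing every color and every direction has no first-order effect on the number of neighbors that a vertex may miss. The main open question is whether $q_k$ can be replaced by $k+1$ for every fixed $k$.

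The entire loss comes from the term $1/(4t)$ in Lemma~\ref{lem:coupling}, and that lemma is sharp for $\eta=0$. The cut in its proof is tight when $F$ lies between two sets of measure $2t/(2t+1)$ and all its rows and columns there have measure $1/\phi(t)$. An improvement along these lines would therefore have to choose each coupling with the later constraints in view, rather than only bounding its density.

We did not optimize the exponent $50$. It would be interesting to know whether Theorem~\ref{thm:main}, or just Corollary~\ref{cor:seymour}, holds for all $k=o(n)$. When $n/k$ is smaller than $\ln n$, random subsets need not be good and our connections are longer than the cycle, so new ideas would be needed at both points.

\end{document}
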